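\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Smoothness, Corners and Bending Energy of a Path from the Asymptotics of its Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hambly and Lyons asked how the smoothness of a path is related to the behaviour of the coefficients of its signature. Necessary and sufficient conditions are given here, for arbitrary paths of finite length in Euclidean space. Let $\delta_n$ be the logarithmic defect of the $n$-th term from its factorial upper bound, in the projective norm. For $1/2\le\alpha<1$ the unit tangent belongs to $H^\alpha$ if and only if $\sum n^{2\alpha-2}\delta_n$ converges. For $0<\alpha<1/2$ the same holds if the path does not reverse its direction, and it can fail at a cusp. By means of a triangular representation for the spectral problem of the Heisenberg ferromagnet, $n\delta_n$ is shown to tend to one eighth of the bending energy, and the limit of $\delta_n$ is computed for every path of finite total curvature. Finally, the Hambly--Lyons limit in the Hilbert--Schmidt norm is shown to exist for every path, and the paths for which it is positive are identified.
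\end{abstract}

\section{Introduction}\label{sec:1}

The signature of a path, that is, the sequence of its iterated integrals, is a basic object of rough path theory and a common way of encoding streams of data \cite{LM}. Its behaviour at high order has attracted much recent attention, see for instance \cite{Bog,LG,Med}.

Hambly and Lyons \cite{HL} proved that the signature determines a path of finite length up to pieces that retrace themselves, and they compared it with the sequence of Fourier coefficients of a function. The last of the open problems in their Section 1 has two parts. One asks which tensor series are signatures. The other asks how the properties of a path, and its smoothness in particular, are related to the behaviour of the coefficients. This paper is about the second part. The model for an answer is the characterization of Sobolev functions by a weighted sum of their Fourier coefficients.

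Let $\gamma:[0,1]\to\R^d$, $d\ge2$, be a continuous path of finite length $L>0$, parametrized at constant speed, and let $m=\gamma'/L$ be its unit tangent. In general $m$ is merely measurable. The $n$-th term of the signature and its normalization are
\begin{equation}\label{eq:sig}
S_n=\int_{0<s_1<\dots<s_n<1}\mathrm{d}\gamma(s_1)\otimes\dots\otimes\mathrm{d}\gamma(s_n),
\qquad T_n=\frac{n!}{L^n}\,S_n .
\end{equation}
We measure $T_n$ in the projective and in the Hilbert--Schmidt norm, and put
\begin{equation}\label{eq:bn}
b_n=\|T_n\|_\pi,\qquad h_n=\|T_n\|_{HS},\qquad \delta_n=-\log b_n\in[0,\infty].
\end{equation}
Then $h_n\le b_n\le1$, with equality for a segment. These quantities are invariant under dilations, so we take $L=1$ in all proofs.

Let us recall what is known. In \cite{HL}, lower bounds for the coefficients are derived from the uniform modulus of continuity of $m$ by developing the path into hyperbolic space. They yield the length formula $b_n^{1/n}\to1$ for $C^1$ paths (see also \cite{LX,CLN,BG1}). For $C^3$ paths it is also shown in \cite{HL} that $b_n\to1$ and that $h_n$ tends to a functional of the Brownian bridge. Cass, Messadene and Turner \cite{CMT} extended the latter result to a class of $C^2$ paths. The length formula for general tree-reduced paths was conjectured in \cite{CLN} and is the subject of \cite{BG2} and of the recent preprint \cite{Med}; nothing below depends on it. Lower bounds for $b_n$ are also needed by inversion algorithms \cite{CL}. All these results pass from the path to the coefficients. We know of no earlier theorem that deduces smoothness from the size of the coefficients.

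We have two goals. The first is such a converse, together with matching direct estimates. The relevant measure of regularity is
\begin{equation}\label{eq:Q}
Q_n=n^2\iint_{\substack{0<s<t<1\\ t-s<1/n}}|m(t)-m(s)|^2\dd s\dd t ,
\end{equation}
so that $Q_n/n$ is a mean-square modulus of continuity of $m$ at scale $1/n$. We prove that $\delta_n\ge cQ_n$ and $1-b_n\le CQ_n$ for every path, and that $\delta_n$ is eventually comparable to $Q_n$ for every $C^1$ path. This is the sharp rate of convergence in the length formula of \cite{HL}. It leads to the equivalence
\begin{equation}\label{eq:main1}
m\in H^\alpha(0,1)\quad\Longleftrightarrow\quad\sum_n n^{2\alpha-2}\,\delta_n\ \text{ converges}
\end{equation}
(Theorem \ref{th:sobolev}). Convergence is always understood from some index on, since finitely many $\delta_n$ may be infinite. For $1/2\le\alpha<1$ no hypothesis on the path is needed. For $0<\alpha<1/2$ the implication from left to right is false in general, and we prove it under the following condition.

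\begin{assumption}\label{A1}
There are a constant $a>0$ and a Lipschitz field of unit vectors $w(s)$ such that $\ip{m(s)}{w(s)}\ge a$ almost everywhere.
\end{assumption}

By a partition of unity, this holds whenever $\gamma$ is locally a Lipschitz graph. In particular it holds for piecewise $C^1$ paths without cusps.

The second goal is to compute exact limits. For every path we prove that
\begin{equation}\label{eq:main2}
\lim_{n\to\infty}n\,\delta_n=\frac18\int_0^1|m'(s)|^2\dd s ,
\end{equation}
where the right-hand side is infinite if $m\notin H^1$ (Theorem \ref{th:energy}). In terms of the curvature $\kappa$ and the arclength $\ell$, a path of finite bending energy thus satisfies
\[
n!\,\|S_n\|_\pi=L^n\Big(1-\frac{L}{8n}\int_0^L\kappa^2\dd\ell+o(1/n)\Big).
\]
Corners are seen one order earlier. Consider the following condition.

\begin{assumption}\label{A2}
The tangent $m$ has bounded variation, that is, $\gamma$ has finite total curvature.
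\end{assumption}

Under Assumption \ref{A2}, if $\beta_j\in(0,\pi]$ are the angles by which the tangent turns at the corners, then (Theorem \ref{th:corner})
\begin{equation}\label{eq:main3}
\lim_{n\to\infty}b_n=\prod_j\cos(\beta_j/2).
\end{equation}
Finally, $h_n$ converges for every path, and its limit is positive exactly when $m\in H^1_\loc(0,1)$ and $\int_0^1s(1-s)|m'|^2\dd s<\infty$ (Theorem \ref{th:HS}). This gives the optimal hypothesis in the limit theorems of \cite{HL,CMT}.

Formulae \eqref{eq:main2} and \eqref{eq:main3} rest on an idea of Demontis, Lombardo, Sommacal, van der Mee and Vargiu \cite{DLSMV}. They study the spectral problem $\Psi_x=i\lambda(m\cdot\sigma)\Psi$ of the Heisenberg ferromagnet \cite{Tak}. For $m'\in L^1$, they write its Jost solutions as a leading exponential, with a unitary coefficient, plus the Fourier transform of an integrable kernel. No factor $\lambda$ stands in front of the integral, so the behaviour for large $\lambda$ can be read off directly. Now, if $m$ is the tangent of a path, the Taylor coefficients of $\Psi$ in $\lambda$ are linear images of the $T_n$, and such a representation turns them into the moments of a measure on $[-1,1]$. We extend the representation to tangents with jumps and to every dimension, and obtain a lower bound for $b_n$. We then show, by explicit decompositions of $T_n$, that this lower bound is asymptotically exact. Developments into $SL_2$ were used before in \cite{BG2}, at the level of the exponential growth rate.

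Section \ref{sec:2} contains the direct and inverse estimates and the proof of \eqref{eq:main1}. In Section \ref{sec:3} we derive the triangular representation and prove \eqref{eq:main2} and \eqref{eq:main3}. Section \ref{sec:4} treats three classes of paths: those with a positive Hilbert--Schmidt limit, Weil--Petersson curves, and flat cusps. Two technical proofs are placed in Appendices \ref{sec:A} and \ref{sec:B}.

\section{Direct and inverse estimates}\label{sec:2}

In this section we compare $\delta_n$ with $Q_n$. Unless stated otherwise, $c$ and $C$ denote positive absolute constants, which may change from line to line.

\subsection{Order statistics and the modulus of continuity}

Let $U_1<\dots<U_n$ be the order statistics of $n$ independent uniform points of $[0,1]$. As observed in \cite{HL},
\begin{equation}\label{eq:order}
T_n=\E\big[m(U_1)\otimes\dots\otimes m(U_n)\big].
\end{equation}
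For an interval $I\subset[0,1]$, let $T^I_k$ be the same expression formed with $k$ uniform points of $I$, and let $T_0^I=1$. Both norms are multiplicative on tensor products. Moreover, an $n$-linear map that is bounded by $1$ on $n$-tuples of unit vectors is a contraction for the projective norm.

\begin{lemma}\label{le:local}
Let $I_1,\dots,I_p\subset[0,1]$ be intervals with disjoint interiors, and let $N_j$ be the number of the $U_i$ in $I_j$. Then, in either norm,
$\|T_n\|\le\E\prod_j\|T^{I_j}_{N_j}\|$.
\end{lemma}

\begin{proof}
Complete the family to a partition of $[0,1]$ into intervals and condition on all the occupation numbers. The conditional expectation in \eqref{eq:order} is the ordered tensor product of the $T^I_N$, and each factor has norm at most $1$.
\end{proof}

Put $g(r)=\int_0^{1-r}|m(s+r)-m(s)|^2\dd s$ for $0\le r\le1$, and $g(r)=0$ for $r>1$. Put also $G(r)=\int_0^rg$, so that $Q_n=n^2G(1/n)$. Since $g(r)\to0$ as $r\to0$, we have $Q_n=o(n)$. Splitting an increment into $k$ equal ones gives $g(r)\le k^2g(r/k)$, and hence
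\begin{equation}\label{eq:doubling}
G(kr)\le k^3G(r),\qquad k=1,2,\dots
\end{equation}

\begin{lemma}\label{le:Q}
\begin{enumerate}
\item[(a)] For each $n$ there is a Lipschitz function $u$ with $|u|\le1$ and
\[
\|u-m\|_{L^2}^2+n^{-2}\|u'\|_{L^2}^2\le CQ_n/n .
\]
In particular, if $m\notin H^1$ then $nQ_n\to\infty$.
\item[(b)] For $0<\alpha<1$, $m\in H^\alpha(0,1)$ if and only if $\sum n^{2\alpha-2}Q_n<\infty$. If $m\in H^{1/2}(0,1)$, then $Q_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_j$ be the mean of $m$ on $I_j=[(j-1)/n,j/n]$. By Jensen's inequality and \eqref{eq:doubling},
\[
\sum_j\int_{I_j}|m-\mu_j|^2\le Q_n/n,\qquad \sum_j|\mu_{j+1}-\mu_j|^2\le n^2G(2/n)\le8Q_n .
\]
Let $u$ take the value $\mu_j$ at the midpoint of $I_j$, and let it be linear between midpoints and constant near the two ends. This gives the estimate in (a). If $nQ_n$ is bounded along a subsequence, then the corresponding functions $u$ are bounded in $H^1$ and converge to $m$ in $L^2$, so $m\in H^1$.

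For (b), note that
\[
\sum_{n\ge1}n^{2\alpha-2}Q_n=\iint_{s<t}|m(t)-m(s)|^2\sum_{1\le n<1/(t-s)}n^{2\alpha}\dd s\dd t .
\]
The inner sum is comparable to $(t-s)^{-1-2\alpha}$, so this is comparable to the squared Gagliardo seminorm. Finally, $Q_n\le\iint_{0<t-s<1/n}|m(t)-m(s)|^2(t-s)^{-2}\dd s\dd t$.
\end{proof}

\subsection{Inverse estimate}

If a short interval contains exactly one of the points $U_i$, then the corresponding factor in \eqref{eq:order} can be replaced by the mean of $m$ on that interval. This mean is shorter than a unit vector, and the losses accumulate.

\begin{theorem}\label{th:inverse}
For every path and every $n\ge2$ we have $\delta_n\ge cQ_n$.
\end{theorem}

\begin{proof}
We may assume that $Q_n>0$. Let $I_j=[\frac{j}{2n},\frac{j+2}{2n}]$ for $0\le j\le2n-2$, and let $\mu_j$ be the mean of $m$ on $I_j$. Then
\[
\epsilon_j:=1-|\mu_j|\ge\tfrac12(1-|\mu_j|^2)=\frac{n^2}{2}\iint_{s,t\in I_j,\ s<t}|m(t)-m(s)|^2\dd s\dd t .
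\]
Any two points at distance less than $1/(2n)$ lie in a common $I_j$. Hence $\sum\epsilon_j\ge\frac12n^2G(\frac1{2n})\ge Q_n/16$. Choose a residue class $J$ of indices modulo $4$ with $\Sigma:=\sum_{j\in J}\epsilon_j\ge Q_n/64$. The intervals of this class are disjoint, and $|J|\le2n/3$. By Lemma \ref{le:local},
\begin{equation}\label{eq:single}
b_n\le\E\prod_{j\in J}\big(1-\epsilon_j\one_{\{N_j=1\}}\big).
\end{equation}

We estimate \eqref{eq:single} in two ways. The variable $Y=\sum_{j\in J}\epsilon_j\one_{\{N_j=1\}}$ lies in $[0,\Sigma]$ and has mean $\Sigma(1-1/n)^{n-1}\ge\Sigma/e$. By convexity,
\begin{equation}\label{eq:small}
b_n\le\E e^{-Y}\le1-(1-e^{-\Sigma})/e .
\end{equation}
Next, let $\Pi_l$ denote a Poisson variable of mean $l$. With respect to independent Poisson variables of mean $1$, the law of $(N_j)_{j\in J}$ has at the point $(k_j)$ the density
\[
\frac{\PP(\Pi_{n-|J|}=n-\sum k_j)}{\PP(\Pi_n=n)}\le\frac{(2\pi n/3)^{-1/2}}{e^{-1}n^{-1/2}}<2 ,
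\]
by Stirling's inequalities. Therefore
\begin{equation}\label{eq:large}
b_n\le2\prod_{j\in J}(1-\epsilon_j/e)\le2e^{-\Sigma/e}.
\end{equation}
Using \eqref{eq:small} for $\Sigma\le2e$ and \eqref{eq:large} for $\Sigma>2e$, we get $\delta_n\ge c\Sigma$.
\end{proof}

\subsection{Direct estimates}

In the other direction we contract neighbouring factors of $T_n$ in pairs. These contractions are the Taylor coefficients of the hyperbolic development used in \cite{HL}.

\begin{theorem}\label{th:direct}
\begin{enumerate}
\item[(a)] For every path and every $n\ge2$ we have $1-b_n\le CQ_n$.
\item[(b)] If $m$ is continuous, then $cQ_n\le\delta_n\le CQ_n$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x_i=\ip{m(U_{2i-1})}{m(U_{2i})}$ for $i\le n/2$. If $n$ is odd, add a last factor $\ip{m(U_n)}{w}$, where $w$ is a fixed unit vector. The product of all these factors is an $n$-linear form of norm $1$ in the $m(U_i)$, so $b_n\ge\E\prod x_i$.

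Consecutive pairs $(U_i,U_{i+1})$ have total intensity $n(n-1)(1-t+s)^{n-2}\dd s\dd t$. Hence, by \eqref{eq:doubling},
\begin{align}
\sum_{i<n}\E|m(U_{i+1})-m(U_i)|^2&=n(n-1)\int_0^1g(r)(1-r)^{n-2}\dd r\nonumber\\
&\le Cn^2\sum_{k\ge1}e^{-k}G(k/n)\le CQ_n .\label{eq:pairs}
\end{align}
Similarly, if $U_n'$ is an independent copy of $U_n$, then
\[
\E|m(U_n)-m(U_n')|^2\le2n^2\int_0^1g(r)(1-r)^{n-1}\dd r\le CQ_n .
\]
So we can choose $w$ with $\E|m(U_n)-w|^2\le CQ_n$. For unit vectors, $1-\ip{v}{v'}=\frac12|v-v'|^2$. For numbers in $[-1,1]$, $1-\prod x_i\le\sum(1-x_i)$. This proves (a).

For (b), choose $\eta\in(0,1)$ such that $\ip{m(s)}{m(t)}\ge\frac12$ whenever $|s-t|\le\eta$, and now take $w=m(1)$. Let $\mathcal G$ be the event that $1-U_n$ and all the $U_{i+1}-U_i$ are at most $\eta$. Then $\PP(\mathcal G^c)\le n(1-\eta)^n$. On $\mathcal G$ every factor $x$ is at least $\frac12$, and so $x\ge e^{-2(1-x)}$. We bound the last factor by $\frac12$ if $n$ is odd, and apply Jensen's inequality conditionally on $\mathcal G$ to the others. By \eqref{eq:pairs}, for large $n$,
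\[
b_n\ge\tfrac14e^{-CQ_n}-n(1-\eta)^n\ge\tfrac18e^{-CQ_n},
\]
where we used $Q_n=o(n)$. Thus $\delta_n\le CQ_n+3$. This suffices when $Q_n$ exceeds a small absolute constant, and otherwise (a) applies. The lower bound is Theorem \ref{th:inverse}.
\end{proof}

If $m$ has large jumps, the factors $x_i$ change sign and Jensen's inequality is no longer available. The following substitute is proved in Appendix \ref{sec:B}.

\begin{proposition}\label{pr:forward}
Under Assumption \ref{A1} there is a constant $C_\gamma$ such that, for all sufficiently large $n$,
\[
\delta_n\le C_\gamma\sum_{1\le2^j\le n}(1+Q_{2^j}).
\]
\end{proposition}

\subsection{Sobolev regularity}

We can now prove \eqref{eq:main1}.

\begin{theorem}\label{th:sobolev}
Let $\gamma$ be any path of finite length, and let $0<\alpha<1$.
\begin{enumerate}
\item[(a)] If $\sum n^{2\alpha-2}\delta_n$ converges, then $m\in H^\alpha(0,1)$.
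\item[(b)] The converse holds if $\alpha\ge1/2$, and it holds for all $\alpha$ under Assumption \ref{A1}.
\item[(c)] We have $b_n\to1$ if and only if $Q_n\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{th:inverse} and Lemma \ref{le:Q}(b). Part (c) follows from Theorems \ref{th:inverse} and \ref{th:direct}(a).

Let $m\in H^\alpha$. If $\alpha\ge1/2$, then $Q_n\to0$. So $\delta_n\le CQ_n$ for large $n$ by Theorem \ref{th:direct}(a), and Lemma \ref{le:Q}(b) applies. If $\alpha<1/2$, Proposition \ref{pr:forward} bounds a tail of the series by a multiple of $\sum_j2^{j(2\alpha-1)}(1+Q_{2^j})$. This is finite by Lemma \ref{le:Q}(b), because $Q_{2^j}\le4Q_n$ for $2^{j-1}\le n\le2^j$.
\end{proof}

\section{Triangular representation and exact limits}\label{sec:3}

In this section we prove \eqref{eq:main2} and \eqref{eq:main3}. In both cases the lower bound for $b_n$ comes from the triangular representation, and the upper bound from Lemma \ref{le:local}.

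\subsection{The triangular representation}

Let $\sigma$ be a linear map from $\R^d$ to Hermitian matrices such that $\sigma(v)^2=|v|^2I$. For $d=3$ one can use the Pauli matrices, and in general any Hermitian representation of the Clifford algebra. Consider
\begin{equation}\label{eq:lax}
\Psi_s=\lambda\,\sigma(m(s))\,\Psi,\qquad\Psi(0,\lambda)=I .
\end{equation}
Up to replacing $\lambda$ by $i\lambda$, this is the spectral problem of \cite{DLSMV,Tak}. Picard iteration gives
\begin{equation}\label{eq:picard}
\Psi(1,\lambda)=\sum_{n\ge0}\frac{\lambda^n}{n!}\,\sigma_n(T_n),\qquad\|\sigma_n(T_n)\|\le b_n ,
\end{equation}
where $\sigma_n(v_1\otimes\dots\otimes v_n)=\sigma(v_n)\cdots\sigma(v_1)$.

For a unit vector $v$, the matrix $P(v)=\frac12(I+\sigma(v))$ is a non-zero orthogonal projection. Since $\sigma(v)\sigma(v')+\sigma(v')\sigma(v)=2\ip{v}{v'}I$, for unit vectors $v,v'$ we have
\begin{equation}\label{eq:proj}
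|P(v')\xi|=\tfrac12|v+v'|\,|\xi|\qquad\text{whenever }P(v)\xi=\xi .
\end{equation}

Suppose that Assumption \ref{A2} holds. Take $m$ right-continuous, let $\nu=|\mathrm{d}m|$ be its variation measure on $(0,1)$, and put $\chi=\prod_j\cos(\beta_j/2)$. On the simplex $\Delta_{2p}=\{0<s_1<\dots<s_{2p}<1\}$ let
\[
\tau(s)=\sum_{l=1}^p(s_{2l}-s_{2l-1})\in(0,1).
\]
Define a positive measure $\rho$ on $(-1,1)$ by
\begin{equation}\label{eq:rho}
\int f\dd\rho=\sum_{p\ge1}4^{-p}\int_{\Delta_{2p}}f\big(1-2\tau(s)\big)\dd\nu^{\otimes2p}(s).
\end{equation}
It is finite, since $\nu^{\otimes2p}(\Delta_{2p})\le\nu((0,1))^{2p}/(2p)!$.

\begin{proposition}\label{pr:tri}
Under Assumption \ref{A2}, let $\xi$ be a unit vector in the range of $P(m(0))$. There are a vector $H$ with $|H|=\chi$ and a vector measure $K$ on $(-1,1)$ with $|K|\le\rho$ such that
\begin{equation}\label{eq:tri}
P(m(1-))\,\Psi(1,\lambda)\,\xi=He^{\lambda}+\int_{(-1,1)}e^{\lambda y}\dd K(y),\qquad\lambda\in\mathbb C .
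\end{equation}
Consequently, for every $n$,
\begin{equation}\label{eq:moment}
b_n\ge\chi-\int|y|^n\dd\rho(y).
\end{equation}
\end{proposition}

In \cite{DLSMV} the tangent is absolutely continuous and the leading coefficient is unitary. Here the leading coefficient shrinks at each jump.

\begin{proof}
Let $t_i=i/N$, and replace $m$ by the step function equal to $v_i=m(t_{i-1})$ on $[t_{i-1},t_i)$. The corresponding solution $\Psi_N(1,\lambda)$ is the ordered product of the matrices $P(v_i)e^{\lambda/N}+P(-v_i)e^{-\lambda/N}$. Hence
\[
P(v_N)\Psi_N(1,\lambda)\xi=\sum_{\varepsilon}e^{\lambda(\varepsilon_1+\dots+\varepsilon_N)/N}\,P(\varepsilon_Nv_N)\cdots P(\varepsilon_1v_1)\,\xi ,
\]
where the sum is over the sequences of signs with $\varepsilon_1=\varepsilon_N=1$.

By \eqref{eq:proj}, the term without sign changes is $H_Ne^\lambda$, with $|H_N|=\prod_i\frac12|v_{i+1}+v_i|$. Any other sequence changes sign at an even number of grid points $t_{i_1}<\dots<t_{i_{2p}}<1$. Its exponential is $e^{\lambda(1-2\tau)}$, with $\tau$ evaluated at these points. By \eqref{eq:proj} its coefficient has norm at most
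\[
\prod_{l=1}^{2p}\tfrac12|v_{i_l+1}-v_{i_l}|\le4^{-p}\prod_{l=1}^{2p}\nu\big((t_{i_l-1},t_{i_l}]\big).
\]
These terms therefore add up to $\int e^{\lambda y}\dd K_N$ with $|K_N|\le\rho_N$. Here $\rho_N$ is defined as in \eqref{eq:rho}, except that each $s_l$ is rounded up to the grid, and only tuples whose rounded entries are distinct and less than $1$ are kept. By dominated convergence, $\int f\dd\rho_N\to\int f\dd\rho$ for every $f\in C[-1,1]$.

Along a subsequence, $H_N\to H$ and $K_N\to K$ weakly on $[-1,1]$. Then $|K|\le\rho$, and in particular $K$ has no mass at $\pm1$. The step functions converge to $m$ in $L^1$, so $\Psi_N\to\Psi$, and \eqref{eq:tri} follows.

To find $|H|$, write $|H_N|^2=\prod_i(1-\frac14|v_{i+1}-v_i|^2)$ and fix $\eta>0$. There are finitely many jumps of size at least $\eta$, and the factors of the cells that contain them tend to $\cos^2(\beta_j/2)$. For large $N$ every other cell has $\nu$-measure less than $2\eta$, so the product of the remaining factors lies between $1-\frac12\eta\,\nu((0,1))$ and $1$. Letting $\eta\to0$ gives $|H|=\chi$.

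Finally, comparing the coefficients of $\lambda^n$ in \eqref{eq:picard} and \eqref{eq:tri} gives
\[
P(m(1-))\,\sigma_n(T_n)\,\xi=H+\int y^n\dd K(y),
\]
which implies \eqref{eq:moment}.
\end{proof}

\subsection{Corners}

The matching upper bound does not require Assumption \ref{A2}.

\begin{lemma}\label{le:corner}
Suppose that $m$ has one-sided limits at distinct points $s_1,\dots,s_p\in(0,1)$, and that the two limits at $s_j$ form the angle $\beta_j$. Then $\limsup b_n\le\prod_{j\le p}\cos(\beta_j/2)$.
\end{lemma}

\begin{proof}
Fix $R>0$ and let $I_j=[s_j-R/n,s_j+R/n]$. Let $v,w$ be the left and right limits at $s_j$. For fixed $k\ge1$, as $n\to\infty$, the tensor $T_k^{I_j}$ tends to
\[
2^{-k}\sum_{i=0}^k\binom ki v^{\otimes i}\otimes w^{\otimes(k-i)}
=2^{1-k}\sum_{i=0}^{k-1}\binom{k-1}{i}v^{\otimes i}\otimes\frac{v+w}{2}\otimes w^{\otimes(k-1-i)},
\]
the equality being Pascal's rule. The right-hand side has norm at most $\frac12|v+w|=\cos(\beta_j/2)$. The occupation numbers $N_j$ converge in law to independent Poisson variables of mean $2R$. Hence Lemma \ref{le:local} gives $\limsup b_n\le\prod_j(\cos(\beta_j/2)+e^{-2R})$. Let $R\to\infty$.
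\end{proof}

\begin{theorem}\label{th:corner}
Under Assumption \ref{A2}, $b_n\to\prod_j\cos(\beta_j/2)$. The limit is positive if and only if no $\beta_j$ equals $\pi$.
\end{theorem}

\begin{proof}
Since $\rho$ is a finite measure on the open interval $(-1,1)$, \eqref{eq:moment} gives $\liminf b_n\ge\chi$. Lemma \ref{le:corner}, applied to finite sets of corners, gives $\limsup b_n\le\chi$. The last claim holds because $\sum\beta_j<\infty$.
\end{proof}

\subsection{Bending energy}

For the upper bound at the next order we need the following local estimate. Its proof is in Appendix \ref{sec:A}.

\begin{lemma}\label{le:second}
Let $I$ be an interval of length $\ell$ on which $m\in H^1$. Put
\[
z=\frac1\ell\int_Im',\qquad\epsilon^2=\ell\int_I|m'|^2,\qquad r^2=\ell\int_I|m'-z|^2 ,
\]
and suppose that $\epsilon\le1$. Then, with a constant $C_k$ depending only on $k$,
\[
\|T^I_k\|_\pi\le1-\frac{k\,\ell^2|z|^2}{8(k+1)(k+2)}+C_k(\epsilon^3+\epsilon r).
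\]
\end{lemma}

\begin{theorem}\label{th:energy}
For every path of finite length, $n\delta_n\to\frac18\int_0^1|m'|^2$ if $m\in H^1(0,1)$, and $n\delta_n\to\infty$ otherwise.
\end{theorem}

\begin{proof}
The second case follows from Theorem \ref{th:inverse} and Lemma \ref{le:Q}(a). Let $m\in H^1$, and put $\kappa=|m'|$ and $\mathcal E=\int_0^1\kappa^2$. It suffices to prove that $n(1-b_n)\to\mathcal E/8$.

We first apply \eqref{eq:moment}, with $\chi=1$ and $\mathrm{d}\nu=\kappa\dd s$. Set
\begin{align*}
A_n&=\frac14\iint_{s<t}\kappa(s)\kappa(t)e^{-2n(t-s)}\dd s\dd t,\\
A_n'&=\frac14\int_0^1\kappa(s)e^{-2ns}\dd s\int_0^1\kappa(t)e^{-2n(1-t)}\dd t .
\end{align*}
Young's inequality gives $A_n\le\mathcal E/(8n)$. Each integral in $A_n'$ is $o(n^{-1/2})$, because $\kappa\in L^2$. We have
\[
|1-2\tau|^n\le e^{-2n\tau}+e^{-2n(1-\tau)},\qquad 1-\tau=s_1+\sum_{l<p}(s_{2l+1}-s_{2l})+(1-s_{2p}).
\]
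Keeping only the order constraints within each pair of variables, we obtain
\[
1-b_n\le\int|y|^n\dd\rho\le\sum_{p\ge1}\big(A_n^p+A_n'A_n^{p-1}\big)\le\frac{\mathcal E}{8n}+o(1/n).
\]

For the opposite inequality, fix an integer $R\ge1$ and divide $[0,1]$ into $\lfloor n/R\rfloor$ equal intervals $I_j$, of length $\ell\sim R/n$. Let $z_j,\epsilon_j,r_j$ be as in Lemma \ref{le:second}. As $n\to\infty$,
\[
\sum_j\epsilon_j^2=\ell\,\mathcal E,\qquad\sum_j\ell|z_j|^2\to\mathcal E,\qquad\sum_jr_j^2=o(\ell).
\]
Hence $\sum_j(\epsilon_j^3+\epsilon_jr_j)=o(1/n)$. With $C_R'=\max_{k\le2R}C_k$, put
\[
y_j=\one_{\{N_j\le2R\}}\Big(\frac{N_j\,\ell^2|z_j|^2}{8(N_j+1)(N_j+2)}-C_R'(\epsilon_j^3+\epsilon_jr_j)\Big)_+,\qquad Y=\sum_jy_j .
\]
Then $0\le Y\le\ell\,\mathcal E$. For large $n$, Lemmas \ref{le:local} and \ref{le:second} give $b_n\le\E e^{-Y}\le1-\E Y+O(n^{-2})$. The $N_j$ have a common binomial law, which tends to that of a Poisson variable $\Pi$ of mean $R$. Therefore
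\[
\liminf_{n\to\infty}n(1-b_n)\ge\frac{\mathcal E}{8}\,\E\Big[\frac{R\,\Pi\,\one_{\{\Pi\le2R\}}}{(\Pi+1)(\Pi+2)}\Big].
\]
As $R\to\infty$ the variable in brackets tends to $1$ in probability, and Fatou's lemma completes the proof.
\end{proof}

\section{Classes of paths}\label{sec:4}

\subsection{Paths with a positive Hilbert--Schmidt limit}

Let $V_1<\dots<V_n$ be an independent copy of the order statistics. By \eqref{eq:order},
\begin{equation}\label{eq:HS}
h_n^2=\E\prod_{i=1}^n\ip{m(U_i)}{m(V_i)} .
\end{equation}
For $f\in H^1_\loc(0,1)$ write $[f]^2=\int_0^1s(1-s)|f'|^2\dd s$, and let $B$ be a standard Brownian bridge. For smooth paths, formula \eqref{eq:HSlim} below is due to \cite{HL,CMT}.

\begin{theorem}\label{th:HS}
If $m\in H^1_\loc(0,1)$ and $[m]<\infty$, then
\begin{equation}\label{eq:HSlim}
\lim_{n\to\infty}h_n^2=\E\exp\Big(-\int_0^1|m'(s)|^2B_s^2\dd s\Big)>0 .
\end{equation}
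For every other path of finite length, $h_n\to0$.
\end{theorem}

\begin{proof}
We use the random seminorms
\[
Z_n(f)=\Big(\sum_i|f(U_i)-f(V_i)|^2\Big)^{1/2},\qquad Z_n^*(f)=\max_i|f(U_i)-f(V_i)|\le Z_n(f).
\]

\emph{Step 1: the case $[m]<\infty$.} The variable $U_i$ has the beta law with parameters $i$ and $n+1-i$. The classical Poincar\'e inequality for this law (the spectral gap of the Jacobi operator) reads
\[
\operatorname{Var}f(U_i)\le\frac1{n+1}\,\E\big[U_i(1-U_i)|f'(U_i)|^2\big].
\]
The densities of the $U_i$ add up to $n$. Hence $\E Z_n(f)^2\le2[f]^2$ for every bounded $f\in H^1_\loc$.

The uniform quantile process converges weakly to $B$. So, for a polynomial $f$, we have $Z_n(f)^2\to2\int|f'|^2B^2$ in law and $Z_n^*(f)\to0$ in probability. Polynomials are dense for the seminorm $[\,\cdot\,]$, and $\E\int|f'|^2B^2=[f]^2$. Therefore both limits hold for $f=m$ as well. The product in \eqref{eq:HS} equals $\prod(1-\frac12|m(U_i)-m(V_i)|^2)$. It is bounded, and it converges in law to $\exp(-\int|m'|^2B^2)>0$. This proves \eqref{eq:HSlim}.

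\emph{Step 2: the case $m\in H^1_\loc$, $[m]=\infty$.} Let $I=[\eta,1-\eta]$. By Lemma \ref{le:local} and Step 1 on $I$, we have $\limsup h_n^2\le\E e^{-W}$. Here $W$ is a non-negative Gaussian quadratic form with
\[
\E W=\frac1{1-2\eta}\int_I(s-\eta)(1-\eta-s)|m'|^2\dd s .
\]
If $\mu_k$ are its eigenvalues, then $\E e^{-W}=\prod(1+2\mu_k)^{-1/2}\le(1+2\E W)^{-1/2}$. This tends to $0$ as $\eta\to0$.

It remains to show that $\limsup h_n>0$ forces $m\in H^1_\loc$. From now on $n$ runs along a subsequence on which $h_n^2\ge2q$, for some $q>0$.

\emph{Step 3: the tangent line is locally $H^1$.} With probability at least $q$, the product in \eqref{eq:HS} is at least $q$. On this event $\sum_i(1-\ip{m(U_i)}{m(V_i)}^2)\le2\log(1/q)$. If $f$ is an entry of the matrix $mm^{\mathsf T}$, it follows that
\begin{equation}\label{eq:tight}
\PP\big(Z_n(f)\le\Lambda\big)\ge q,\qquad\Lambda^2=4\log(1/q).
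\end{equation}

Let $0\ne\phi\in C_c^\infty(\eta,1-\eta)$. Let $X_1,\dots,X_n$ be the unordered points and $F_n$ their empirical distribution function. Since $\sup_x|F_n(x)-x|^2=O_{\PP}(1/n)$, Taylor's formula gives
\[
\sum_i\phi(i/n)f(U_i)=\sum_j\phi(F_n(X_j))f(X_j)=\sum_j(\phi f)(X_j)+\frac1n\sum_{j,l}k(X_j,X_l)+O_{\PP}(1),
\]
where $k(x,x')=(\phi'f)(x)(\one_{\{x'\le x\}}-x)$. Put $k_1(x')=\int_0^1k(x,x')\dd x$. The bounded kernel $k(x,x')-k_1(x')$ has mean zero in each variable, so its contribution to the double sum, divided by $n$, is bounded in $L^2$. Up to a deterministic constant and $O_{\PP}(1)$, the left-hand side therefore equals $\sum_j\psi(X_j)$, where
\[
\psi(x)=\phi(x)f(x)+\int_x^1\phi'f .
\]
By the central limit theorem,
\[
W_n=n^{-1/2}\sum_i\phi(i/n)\big(f(U_i)-f(V_i)\big)
\]
converges in law to a centred Gaussian variable of variance $\E(\psi(X_1)-\psi(X_2))^2$. Now $\psi=\int_0^1\phi'f$ on $(0,\eta)$ and $\psi=0$ on $(1-\eta,1)$. So this variance is at least $2\eta^2(\int\phi'f)^2$.

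On the other hand, by \eqref{eq:tight} and the Cauchy--Schwarz inequality, $|W_n|\le2\Lambda\|\phi\|_{L^2}$ with probability at least $q$ for large $n$. The limit has the same property, so its standard deviation is at most $2\Lambda\|\phi\|_{L^2}/q$. Thus
\[
\Big|\int\phi'f\Big|\le\frac{2\Lambda}{q\eta}\,\|\phi\|_{L^2}\qquad\text{for all }\phi\in C_c^\infty(\eta,1-\eta),
\]
and $mm^{\mathsf T}\in H^1_\loc$.

\emph{Step 4: the orientation is constant.} Lifting the line field, we can write $m=\varsigma\tilde m$, where $\tilde m\in H^1_\loc$ is a field of unit vectors and $\varsigma$ takes the values $\pm1$. Since $b_n\ge h_n$, Theorem \ref{th:inverse} shows that $Q_n$ is bounded along our subsequence. Moreover,
\[
|\varsigma(t)-\varsigma(s)|=\tfrac12|\varsigma(t)-\varsigma(s)|^2\le|m(t)-m(s)|^2+|\tilde m(t)-\tilde m(s)|^2 .
\]
For a compact interval $J\subset(0,1)$ it follows from \eqref{eq:doubling} that
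\[
n^2\iint_{s,t\in J,\ 0<t-s<2/n}|\varsigma(t)-\varsigma(s)|\dd s\dd t
\]
is bounded along the subsequence. This quantity dominates the variation of the step function obtained by averaging $\varsigma$ over the cells $[(j-1)/n,j/n]\subset J$. Hence $\varsigma$ has locally bounded variation. If it were not constant it would have a jump, at which $m$ would have opposite one-sided limits. Lemma \ref{le:corner} would then give $b_n\to0$, a contradiction. So $m=\pm\tilde m\in H^1_\loc$.
\end{proof}

\subsection{Weil--Petersson curves}

Bishop \cite{Bis} proved that a chord-arc Jordan curve in the plane is a Weil--Petersson curve if and only if its arclength parametrization belongs to $H^{3/2}$ of the circle. He also characterized these curves by the length defects of inscribed polygons. The signature gives a criterion of the same kind.

\begin{corollary}
Let $\Gamma$ be a chord-arc Jordan curve in the plane, and let $\delta_n$ be the defects of the path that runs twice around $\Gamma$. Then $\Gamma$ is a Weil--Petersson curve if and only if $\sum\delta_n/n$ converges.
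\end{corollary}

\begin{proof}
The tangent of the doubled path belongs to $H^{1/2}(0,1)$ exactly when the tangent of $\Gamma$ belongs to $H^{1/2}$ of the circle. Apply Theorem \ref{th:sobolev} with $\alpha=1/2$.
\end{proof}

\subsection{Flat cusps}

The threshold $\alpha=1/2$ in Theorem \ref{th:sobolev}(b) is optimal, even among simple arcs. Let $\vartheta(x)=\exp(-e^{1/x})$, and define
\[
m(s)=(1,0)\quad(s<\tfrac12),\qquad m(\tfrac12+x)=-\big(\cos\vartheta(x),\sin\vartheta(x)\big)\quad(0<x\le\tfrac12).
\]
The path is simple. Its tangent has bounded variation, and so belongs to $H^\alpha$ for every $\alpha<1/2$.

Let $\tilde m$ be obtained by replacing $\vartheta$ with $0$ on $(0,x]$. By \eqref{eq:order}, this changes $T_n$ by at most $n\|m-\tilde m\|_{L^1}\le n\vartheta(x)$ in the projective norm. The new path retraces a segment of length $x$, so it has the signature of a path of length $1-2x$. Thus $b_n\le(1-2x)^n+n\vartheta(x)$. The choice $x=1/\log n$ gives $\delta_n\ge n/\log n$ for large $n$, and the series in \eqref{eq:main1} diverges for every $\alpha>0$.

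\section{Conclusions and outlook}\label{sec:5}

We have characterized the Sobolev regularity of the unit tangent of a rectifiable path by the norms of the terms of its signature. No further hypothesis is needed for orders from $1/2$ to $1$. Below $1/2$ a condition excluding reversals is used, and some such condition is necessary. After the length, the asymptotics of these norms display first the corners and then the bending energy. In both regimes the Heisenberg spectral problem \eqref{eq:lax} computes the projective norm to the order considered.

Two questions are not settled here. By Theorem \ref{th:energy}, $\delta_n=o(1/n)$ only for a segment, so regularity of the tangent beyond $H^1$ would have to be read from further terms of the expansion. We also do not know whether Assumption \ref{A1} can be replaced by a local chord-arc condition.

\appendix

\section{Proof of the local estimate}\label{sec:A}

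We prove Lemma \ref{le:second}. The idea is that $T_k^I$, being multilinear, does not see the variances of the individual factors. These can therefore be lowered without changing the tensor to second order. Implied constants depend only on $k$.

Let $U_1<\dots<U_k$ be uniform order statistics in $I$. Put $v_i=m(U_i)$, $\bar v_i=\E v_i$ and $a_i=v_i-\bar v_i$. On $I$ the oscillation of $m$ is at most $\epsilon$, and that of $m(s)-sz$ is at most $r\le\epsilon$. Also $\ell|z|\le\epsilon$. Hence $|a_i|\le\epsilon$ and $a_i=(U_i-\E U_i)z+O(r)$. Consequently, in the projective norm,
\begin{equation}\label{eq:cov}
\E[a_i\otimes a_j]=\Gamma_{ij}\,z\otimes z+O(\epsilon r),
\end{equation}
where $\Gamma$ is the covariance matrix of the $U_i$:
\[
\Gamma_{ij}=\frac{\ell^2}{(k+1)(k+2)}\cdot\frac{i(k+1-j)}{k+1},\qquad i\le j .
\]
The second factor is the inverse of the tridiagonal matrix with entries $-1,2,-1$, whose eigenvalues lie in $(0,4)$. Therefore $\Gamma-\mu I$ is positive semidefinite for
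\[
\mu=\frac{\ell^2}{4(k+1)(k+2)} .
\]

Let $\zeta=(\Gamma-\mu I)^{1/2}\varepsilon$, where $\varepsilon$ is a vector of independent symmetric signs. Then $\zeta$ is centred, has covariance $\Gamma-\mu I$, and satisfies $\zeta_i=O(\ell)$. Put $\tilde v_i=\bar v_i+\zeta_iz$, and expand $\E\bigotimes v_i$ and $\E\bigotimes\tilde v_i$ around the $\bar v_i$. The terms of degree $0$ agree and those of degree $1$ vanish. The terms of degree $2$ involve only pairs $i\ne j$, so they agree up to $O(\epsilon r)$ by \eqref{eq:cov}. The others are $O(\epsilon^3)$. Thus
\begin{equation}\label{eq:replace}
\|T^I_k\|_\pi\le\E\prod_i|\tilde v_i|+O(\epsilon^3+\epsilon r).
\end{equation}

The vector $\ell z$ is the difference of the values of $m$ at the ends of $I$, and it is orthogonal to their mean. This mean is within $\epsilon$ of $\bar v_i$, so $\ell\,|\ip{\bar v_i}{z}|\le\epsilon^2$. It follows that
\[
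|\tilde v_i|^2-1=-\E|a_i|^2+2\zeta_i\ip{\bar v_i}{z}+\zeta_i^2|z|^2
\]
is $O(\epsilon^2)$. By \eqref{eq:cov} its mean is $-\mu|z|^2+O(\epsilon r)$. Therefore
\[
\E\prod_i|\tilde v_i|\le\E\exp\Big(\frac12\sum_i(|\tilde v_i|^2-1)\Big)=1-\frac{k\mu}{2}|z|^2+O(\epsilon^4+\epsilon r).
\]
Together with \eqref{eq:replace}, this proves the lemma.\qed

\section{Proof of the direct estimate for non-reversing paths}\label{sec:B}

We prove Proposition \ref{pr:forward}. Constants may now depend on the path. We use two published facts.
\begin{enumerate}
\item[(i)] $b_{n+k}\ge b_nb_k$ for all $n,k$ \cite{CLN}. Indeed, by the shuffle identity $T_n\otimes T_k$ is an average of permutations of $T_{n+k}$.
\item[(ii)] If a path of finite length has $S_k\ne0$ for some $k\ge1$, then only finitely many $S_n$ vanish \cite{BG1}.
\end{enumerate}

Let $\lambda$ be a large integer, and let $\theta$ solve
\[
\theta'=\lambda(m-p\,\theta),\qquad p=\ip{m}{\theta},\qquad\theta(0)=w(0).
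\]
Then $|\theta|=1$. This is the projective form of the hyperbolic development; its planar version is studied in \cite{BG2}. With $X(s)=\exp(\lambda\int_0^sp)$ and $Y=X\theta$, we have $X'=\lambda\ip{m}{Y}$ and $Y'=\lambda Xm$. The matrix of this linear system depends linearly on $m$ and has norm $\lambda$. Picard iteration therefore gives
\begin{equation}\label{eq:poisson}
e^{-\lambda}\sum_{k\ge0}\frac{\lambda^k}{k!}\,b_k\ge e^{-\lambda}X(1)=\exp\Big(-\frac\lambda2D^2\Big),\qquad D=\|m-\theta\|_{L^2}.
\end{equation}

To estimate $D$, note that $\zeta=\ip{\theta}{w}$ satisfies $\zeta(0)=1$ and $\zeta'\ge\lambda(a-|\zeta|)-\|w'\|_\infty$. For $\lambda\ge2\|w'\|_\infty/a$ it follows that $\zeta\ge a/2$ everywhere. Hence $|m+\theta|\ge a$, and
\[
1-p^2=\tfrac14|m+\theta|^2|m-\theta|^2\ge\tfrac14a^2|m-\theta|^2,\qquad|m-p\,\theta|\le|m-\theta| .
\]
Let $u$ be given by Lemma \ref{le:Q}(a) with $n=\lambda$, and put $r^2=\|u-m\|_{L^2}^2+\lambda^{-2}\|u'\|_{L^2}^2\le CQ_\lambda/\lambda$. We integrate the identity
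\[
\big(\ip{u}{\theta}-\tfrac12|u|^2\big)'=\lambda(1-p^2)+\lambda\ip{u-m}{m-p\,\theta}+\ip{u'}{\theta-u}
\]
over $[0,1]$. This gives $\frac14a^2\lambda D^2\le2+\lambda rD+\lambda r(D+r)$, and so
\[
\lambda D^2\le C(1+Q_\lambda).
\]

The left-hand side of \eqref{eq:poisson} is the mean of $b_k\le1$ under a Poisson law, which gives mass at most $2e^{-c\lambda}$ to the set $|k-\lambda|>\lambda/4$. Since $Q_\lambda=o(\lambda)$, for every large $\lambda$ there is a $k$ with
\[
|k-\lambda|\le\lambda/4,\qquad\delta_k\le C(1+Q_\lambda).
\]
In particular (ii) applies. Take $\lambda=\lfloor n/2\rfloor$, so that $Q_\lambda\le27Q_n$ by \eqref{eq:doubling}, and put $n'=n-k$. By (i) and (ii) there is an $n_0$ with the following properties: $\delta_n<\infty$ for $n\ge n_0$, and every $n\ge4n_0$ admits an $n'\in[n/4,3n/4]$ with
\[
\delta_n\le\delta_{n'}+C(1+Q_n).
\]
Iterate until the index lies in $[n_0,4n_0)$. At most three of the indices fall in any one interval $[2^j,2^{j+1})$, and on this interval $Q_n\le4Q_{2^j}$. The proposition follows.\qed

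\end{document}
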